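\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPNP}{\mathsf{FP}^{\mathsf{NP}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}

\title{\textbf{The Exact Complexity of the Nucleolus\\ in Unweighted Bipartite $b$-Matching Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For every fixed $b\ge3$, we prove that recognizing the nucleolus of an unweighted simple $b$-matching game is $\Delta_2^p$-complete on bipartite graphs of maximum degree $b+1$, and that computing it is $\FPNP$-complete. The degree bound is optimal. For $b=3$ this strengthens a theorem of K\"onemann, Toth, and Zhou, who proved $\NP$-hardness at maximum degree $7$. On the same class of graphs, the nucleolus is $\NP$-hard to approximate within an additive constant. If capacities $2$ and $3$ may be mixed, both completeness results hold on cubic bipartite graphs.
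\end{abstract}

\section{Introduction}

Suppose that some pairs of sports clubs can stage a profitable match, and that each club has time for only a few matches. The clubs agree on a fullest possible schedule and must then divide the proceeds. Any group that is paid too little may leave and organize a schedule of its own. Cooperative $b$-matching games describe this situation.

Let $G=(N,E)$ be a simple graph with a positive integer \emph{capacity} $b_u$ at each vertex $u$. A \emph{$b$-matching} is a set of edges, without repetitions, that meets each $u$ at most $b_u$ times. In the \emph{unweighted $b$-matching game} on $G$, the players are the vertices, and the value $\nu(S)$ of a coalition $S\subseteq N$ is the largest size of a $b$-matching in $G[S]$. When $b$ is a number, all capacities equal $b$.

An \emph{imputation} is an allocation $x\in\R^N$ with $x\ge0$ and $x(N)=\nu(N)$, where $x(S):=\sum_{u\in S}x_u$. The \emph{excess} of $S$ is $e(S,x):=x(S)-\nu(S)$, and the \emph{core} consists of the imputations with no negative excess. Let $\theta(x)$ list the excesses of all coalitions $\varnothing\ne S\subsetneq N$ from smallest to largest. Schmeidler \cite{schmeidler} showed that exactly one imputation maximizes $\theta$ lexicographically. It is called the \emph{nucleolus}.

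To \emph{recognize} the nucleolus is to decide, given a game and a rational allocation written in binary, whether the allocation is the nucleolus. The classes $\Delta_2^p=\mathsf P^{\NP}$ and $\FPNP$ contain the decision problems and the functions, respectively, that are computable in polynomial time with an $\NP$ oracle. Completeness refers to many-one reductions for the former and to metric (one-query) reductions for the latter. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $b\ge3$. For unweighted $b$-matching games on bipartite graphs of maximum degree $b+1$, recognizing the nucleolus is $\Delta_2^p$-complete and computing it is $\FPNP$-complete.
\end{thm}

The closest earlier result is due to K\"onemann, Toth, and Zhou \cite{ktz}. They proved that recognition is $\NP$-hard for unweighted $3$-matching games on bipartite graphs of maximum degree $7$. Theorem~\ref{thm:main} lowers the degree to $4$, determines the complexity exactly, and covers every larger capacity. The degree cannot be lowered further: at maximum degree $b$, the nucleolus pays each player half its degree (Section~\ref{sec:positive}).

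The allocation tested in \cite{ktz} is the uniform one, whereas the proof of Theorem~\ref{thm:main} uses allocations with exponentially large denominators. Our second result shows that hardness at degree $b+1$ does not depend on such precision.

\begin{thm}\label{thm:gap}
For every $b\ge3$ there is $\epsilon>0$ such that, for unweighted $b$-matching games on bipartite graphs of maximum degree $b+1$, it is $\NP$-hard to distinguish between these two cases:
\begin{enumerate}
\item[(i)] the nucleolus pays every player $b/2$;
\item[(ii)] the nucleolus pays a specified player at most $b/2-\epsilon$.
\end{enumerate}
In particular, it is $\NP$-hard to approximate a player's payoff with additive error less than $\epsilon/2$.
\end{thm}

If capacities may differ, the degree drops once more. This is again optimal unless $\mathsf P=\NP$, because bipartite graphs of maximum degree $2$ are easy for all capacities.

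\begin{thm}\label{thm:cubic}
Both completeness statements of Theorem~\ref{thm:main} hold for unweighted games on cubic bipartite graphs with all capacities in $\{2,3\}$.
\end{thm}

All three theorems are proved in Section~\ref{sec:hardness}.

\subsection{Related Work}

For $b=1$ the nucleolus can be computed in polynomial time. Solymosi and Raghavan \cite{sr} proved this for bipartite graphs, Kern and Paulusma \cite{kp} for unweighted graphs, and K\"onemann, Pashkovich, and Toth \cite{kpt} in general. Bateni et al.\ \cite{bateni} treated bipartite graphs with capacity $1$ on one side. For capacities at most $2$, some special cases are solved in \cite{ktz}, and Ebert and Ellerbrock \cite{ee} relate the problem to finding shortest non-zero cycles.

At capacity $3$, Bir\'o et al.\ \cite{bkpw} showed that core membership is $\mathsf{coNP}$-complete in unweighted bipartite games. The reduction in \cite{ktz} builds on their gadget, which attaches a copy of $K_{3,3}$ to every vertex and so raises degrees by $3$. From these two papers we take the idea of working near the uniform allocation on a graph with a spanning $b$-regular subgraph. Our gadgets are different. They make large sets of vertices act as single players, in the spirit of the partitioned matching games of Benedek et al.\ \cite{partitioned}. Recently, Aziz and Cs\'aji \cite{ac} proved $\NP$-hardness at capacities at most $3$ for the nucleon, the multiplicative analogue of the nucleolus.

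Greco, Malizia, Palopoli, and Scarcello \cite{greco} proved that the nucleolus is computable in $\FPNP$ for every class of compactly represented games whose value function is computable in polynomial time. Since maximum $b$-matchings can be found in polynomial time, this gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:cubic}. They also showed that their bound is tight for weighted graph games. Lower bounds of this kind usually encode a lexicographic optimization problem in weights that are powers of two, an idea that goes back to Krentel \cite{krentel}. Our games have no weights, so we make the nucleolus generate the powers of two itself.

\subsection{A Test for the Nucleolus}

We will write down an allocation and verify it with the following form of Kohlberg's criterion \cite{kohlberg}. Fix an imputation $x$. A \emph{direction} is a non-zero $d\in\R^N$ with $d(N)=0$. Put
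\[
\mu(d):=\min\{e(S,x): d(S)\ne0\}.
\]
Call $d$ \emph{unopposed} if $d(S)\ge0$ for every $S$ with $e(S,x)\le\mu(d)$.

\begin{lem}\label{lem:test}
If no direction is unopposed, then $x$ is the nucleolus.
\end{lem}

\begin{proof}
Let $x'\ne x$ be an imputation and put $d=x'-x$. Some coalition $S$ has $d(S)<0$ and $e(S,x)=\mu(d)$. The coalitions on which $d$ vanishes contribute the same entries to $\theta(x)$ and $\theta(x')$, and deleting common entries does not change the lexicographic order of two sorted lists. After this deletion, the list for $x$ starts with $\mu(d)$ and the list for $x'$ starts with a smaller number.
\end{proof}

\section{Hardness}\label{sec:hardness}

Fix $b\ge3$. All constants may depend on $b$. We show that a $b$-matching game can imitate any family of linear forms with coefficients in $\{-1,0,1\}$, provided that membership in the family has short certificates.

For $z\in\{0,1\}^{2m}$, define $c(z)\in\{-1,0,1\}^m$ by $c(z)_i:=1-z_i-z_{m+i}$. A \emph{description} of a family $\cC\subseteq\{-1,0,1\}^m$ is a 3-CNF formula $\Phi(z,s)$ such that, for every $z$,
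\[
c(z)\in\cC\iff \Phi(z,s)\text{ holds for some }s.
\]
By the Cook--Levin construction, a polynomial-time verifier for membership in $\cC$ yields a description in polynomial time.

\begin{defn}[Stable Vector]
Given $\cC$ and positive integers $K,K_0$, the \emph{reduced excesses} are the following affine functions of $w\in\R^m$:
\[
\ip cw\quad(c\in\cC),\qquad w_i\quad(i\le m),\qquad
\frac b2-\frac{w_i}K\quad(i\le m),\qquad \frac b2-\frac2{K_0}\sum_{i=1}^m w_i .
\]
A vector $w\in[0,b]^m$ is \emph{stable} if all reduced excesses are non-negative at $w$ and the following holds for every non-zero $\delta\in\R^m$. Among the reduced excesses that are not constant along $\delta$, one with the least value at $w$ decreases along $\delta$.
\end{defn}

For vectors in $\R^m$ we use the convention $w_{m+i}:=w_i$.

\begin{thm}[Simulation]\label{thm:sim}
There are a constant $\kappa$ and a polynomial-time algorithm with the following behaviour. The input is a description of a family $\cC\subseteq\{-1,0,1\}^m$ with $0\in\cC$. The output is an unweighted bipartite game, an allocation $x^0$, and disjoint sets of players $N_0,N_1,\dots,N_{2m}$ with
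\[
|N_1|=\dots=|N_{2m}|=K\le\kappa m,\qquad |N_0|=K_0\ge8mK.
\]
Whenever $w$ is stable, the nucleolus is $x^0+y^w$, where
\[
y^w_u:=\begin{cases}
-w_i/K,&u\in N_i,\ 1\le i\le 2m,\\
\frac2{K_0}\sum_{i=1}^m w_i,&u\in N_0,\\
0,&\text{otherwise.}
\end{cases}
\]
The output can be chosen to satisfy either one of the following.
\begin{enumerate}
\item[(a)] All capacities equal $b$, the maximum degree is $b+1$, and $x^0\equiv b/2$.
\item[(b)] (For $b=3$.) All capacities lie in $\{2,3\}$ and the graph is cubic.
\end{enumerate}
\end{thm}

We first deduce our results from this theorem. Part (a) is proved in Section~\ref{sec:gadget} and part (b) in Section~\ref{sec:cubic}.

\subsection{The Reduction}

For a Boolean formula $\varphi$, let $\xi(\varphi)$ be its lexicographically largest satisfying assignment, or the zero vector if there is none. Krentel \cite{krentel} proved that computing $\xi(\varphi)$ is $\FPNP$-complete, and that deciding whether its last bit is $1$ is $\Delta_2^p$-complete.

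Let $\varphi$ have $n$ variables and put $m:=6n+4$. By prepending variables that are forced to be $0$, we may assume $2^n\ge4\kappa m\ge 4K$. Let $X^+,X^-\subseteq\{0,1\}^n$ be non-empty sets with polynomial-time membership tests, to be chosen later. Define
\[
\cost(\xi):=\sum_{i:\,\xi_i=0}2^{-n-i},\qquad
\opt^\pm:=\min_{\xi\in X^\pm}\cost(\xi).
\]
Costs lie in $[0,2^{-n})$ and strictly decrease as $\xi$ increases lexicographically.

Name the unit vectors of $\R^m$ as $\alpha_j,\beta_j,\gamma_j$ for $0\le j\le2n$, and $\zeta$. The family $\cC$ consists of $0$ and two further groups of vectors. The \emph{doubling vectors} are
\[
\pm(\alpha_0-\gamma_0-\gamma_1),\qquad \pm(\alpha_j-\beta_j)\quad(j\ge0),
\]
\[
\pm(\gamma_j-\gamma_0)\quad(j\ge1),\qquad
\pm(\alpha_j+\beta_j-\alpha_{j-1}-\gamma_0)\quad(j\ge1).
\]
The \emph{assignment vectors} are
\[
c^\pm(\xi):=\gamma_0+\sum_{i:\,\xi_i=0}(\alpha_{n+i}-\gamma_{n+i})\pm(\zeta-\alpha_1)
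\qquad(\xi\in X^\pm).
\]
All entries lie in $\{-1,0,1\}$, and membership in $\cC$ can be tested in polynomial time. Apply Theorem~\ref{thm:sim} to $\cC$. Define $\lambda>0$ by $b/2=\lambda+2\lambda/K$, and put
\[
\omega:=\sum_{j=0}^{2n}\bigl((1+2^{-j})(\alpha_j+\beta_j)+\gamma_j\bigr),\qquad
w(\tau):=\lambda\bigl(\omega+(\tfrac32+\tau)\zeta\bigr).
\]

\begin{lem}\label{lem:stable}
The vector $w=w(\tau)$ is stable for $\tau=(\opt^--\opt^+)/2$.
\end{lem}

\begin{proof}
Since $|\tau|<1/4$, all entries of $w$ lie in $[\lambda,2\lambda]\subseteq[0,b]$. By induction on $j$, the vectors orthogonal to all doubling vectors are exactly the linear combinations of $\omega$ and $\zeta$. In particular, the reduced excesses of the doubling vectors vanish at $w$.

We have $\ip{c^\pm(\xi)}w=\lambda(1+\cost(\xi)\pm\tau)$. For both signs, the minimum over $\xi\in X^\pm$ equals
\[
\lambda':=\lambda\Bigl(1+\frac{\opt^++\opt^-}2\Bigr),
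\qquad\text{and}\qquad \lambda\le\lambda'<\lambda+\frac\lambda{4K}.
\]
Moreover, $w_i\ge\lambda$ and $b/2-w_i/K\ge\lambda$ for all $i$. As $K_0\ge8mK$, the last reduced excess is at least $\lambda+3\lambda/(2K)$. So all reduced excesses are non-negative. Now let $\delta\ne0$.

\underline{Case I: $\delta$ is not orthogonal to some doubling vector.}
This vector or its negative gives a reduced excess of value $0$ that decreases along $\delta$.

\underline{Case II: $\delta=a\omega+a'\zeta$ with $a\ne0$.}
Every reduced excess that varies along $\delta$ has value at least $\lambda$. The two functions $\ip{\gamma_0}w$ and $b/2-\ip{\alpha_0}w/K$ have value exactly $\lambda$. Their slopes along $\delta$ are $a$ and $-2a/K$, so one of them decreases.

\underline{Case III: $\delta$ is a multiple of $\zeta$.}
The reduced excesses that vary are those of the assignment vectors, the functions $\ip\zeta w$ and $b/2-\ip\zeta w/K$, and the last one. Since $5\lambda/4<\ip\zeta w<7\lambda/4$, the latter three exceed $\lambda+\lambda/(4K)$. The least value is therefore $\lambda'$. It is attained by an assignment vector of each sign, and one of these two functions decreases.
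\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cubic}]
The upper bounds follow from \cite{greco}. For the lower bounds, use part (a) or part (b) of Theorem~\ref{thm:sim}, respectively. Let $X^+$ consist of the zero vector and the satisfying assignments of $\varphi$, so that $\opt^+=\cost(\xi(\varphi))$. By Lemma~\ref{lem:stable}, the nucleolus is $x^0+y^{w(\tau)}$ with $\tau=(\opt^--\opt^+)/2$.

For recognition, obtain $X^-$ by setting the last bit of every member of $X^+$ to $1$. Then $\tau=0$ if and only if the last bit of $\xi(\varphi)$ is $1$. The allocation $x^0+y^{w(0)}$ can be written down in polynomial time, and it is the nucleolus if and only if $\tau=0$.

For computation, take $X^-=\{0\}$, so that $\opt^-$ is known. The payoff of one player belonging to the coordinate $\zeta$ determines $\tau$, hence $\opt^+$, hence $\xi(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
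Take $m=1$. Let $\cC=\{0,-1\}$ if $\varphi$ is satisfiable and $\cC=\{0\}$ otherwise. A satisfying assignment certifies that $-1\in\cC$, so we can compute a description and apply Theorem~\ref{thm:sim}(a).

If $\varphi$ is satisfiable, both $w$ and $-w$ are reduced excesses. Then $w=0$ is stable and the nucleolus is uniform. Otherwise, take $w=bK/(2K+2)$. The two least non-constant reduced excesses are $w$ and $b/2-w/K$, and they are equal, so $w$ is stable. Each player of $N_1$ then receives $b/2-b/(2K+2)$. Since $K\le\kappa$, we may take $\epsilon=b/(2\kappa+2)$.
\end{proof}

\subsection{The Gadget Graph}\label{sec:gadget}

Let $\Phi(z,s)$ describe $\cC$. Step I adds redundancy to $\Phi$, so that auxiliary variables will have no influence on the nucleolus. Step II turns the result into a system with two kinds of constraints. Step III realizes this system as a graph.

\subsubsection{Step I}

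As in additive secret sharing, substitute
\[
z_i=a_i\oplus a_i',\qquad s_j=s_{j1}\oplus s_{j2}\oplus s_{j3}
\]
in $\Phi$, where the variables on the right are new. Each clause now depends on at most nine variables, and we rewrite it as at most $2^9$ clauses. Next, add three \emph{dummy} variables $o_1,o_2,o_3$. Replace each clause $\Gamma$ by the eight clauses $\ell\vee\ell'\vee\Gamma\vee\ell''$, where $\ell,\ell',\ell''$ range over the literals of $o_1,o_2,o_3$, respectively.

Call the resulting formula $\Psi$. An assignment satisfies $\Psi$ exactly when the pair $(z,s)$ that it encodes satisfies $\Phi$.

\subsubsection{Step II}

We build a system of constraints on a set $V$ of $0/1$ variables. Each constraint is an \emph{equation} $p+q=p'+q'$ or an \emph{exclusion} $p+q+q'\ne1$, with addition over the integers.

The variables $z_1,\dots,z_{2m}$ are \emph{visible}. All others are \emph{hidden} and come in pairs of \emph{partners} $p,\bar p$. There is a special pair $t,\bar t$. There is also a pair for each variable of $\Psi$, so that every literal of $\Psi$ is a hidden variable. The constraints and the remaining pairs are as follows.
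\begin{enumerate}
\item For each clause $\ell_1\vee\dots\vee\ell_k$ of $\Psi$, create new hidden variables $p_2,\dots,p_{k-1}$ and $q_2,\dots,q_k$, each with a partner. Writing $p_1:=\ell_1$ and $p_k:=t$, impose the \emph{chain}
\[
p_{j-1}+\ell_j=p_j+q_j\qquad(2\le j\le k).
\]
Also impose these equations with every variable replaced by its partner.
\item For each hidden pair other than $t,\bar t$, impose $p+\bar p=t+\bar t$.
\item For each $i\le2m$, impose $z_i+a_i+a_i'\ne1$ and $z_i+\bar a_i+\bar a_i'\ne1$.
\end{enumerate}

There are three types of solutions $\sigma\in\{0,1\}^V$. If $t=\bar t=0$, then $\sigma=0$. If $t=\bar t=1$, then all hidden variables are $1$ and $z$ is arbitrary. We call a solution with $t\ne\bar t$ \emph{proper}. In a proper solution, partners have opposite values and the exclusions say exactly that $z_i=a_i\oplus a_i'$. Flipping all hidden variables of a proper solution $\sigma$ gives a proper solution $\sigma^*$ with the same $z$.

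The $j$th equation of a chain says that the value of $p_j$ is that of $p_{j-1}$ or that of $\ell_j$, and it determines $q_j$. So when $t=1$, a chain can be completed if and only if its clause has a true literal. Hence $z$ occurs in a proper solution if and only if $c(z)\in\cC$. Call a proper solution \emph{null} if $c(z)=0$. As $0\in\cC$, all $2^m$ vectors $z$ with $z_{m+i}=1-z_i$ occur in null solutions.

\begin{lem}\label{lem:null}
The null solutions have the following properties.
\begin{enumerate}
\item[(i)] For every equation, some null solution makes both sides equal to $1$. For every exclusion, each of the patterns $110$, $101$, $011$ occurs in some null solution.
\item[(ii)] Let $f\in\R^V$ satisfy $f(V)=0$ and $\ip f\sigma\ge0$ for all null solutions $\sigma$. Then there is $\delta\in\R^m$ such that $f_{z_i}=-\delta_i$ for all $i\le2m$, and $\ip f\sigma=\ip{c(z)}\delta$ for every proper solution $\sigma$ with visible part $z$.
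\end{enumerate}
\end{lem}

\begin{proof}
We begin with an observation on chains. Fix a clause and an index $2\le j\le k$. Take a null solution with $t=1$, reset the dummies so that $\ell_1=0$ and $\ell_2=\ell_k=1$, and complete all other chains afresh. We can arrange that $p_{j-1}\ne\ell_j$. This already holds for $j=2$, and for $j>2$ we give $p_2,\dots,p_{j-1}$ the value $1-\ell_j$. If $j<k$, we may then set $p_j,\dots,p_{k-1}$ all to $0$ or all to $1$. Every such choice gives a null solution, because $\ell_k=1$.

(i) The observation handles the chain equations and their partner copies. The equations $p+\bar p=t+\bar t$ are immediate. For exclusions, each $z_i$ takes both values in null solutions, and passing between $\sigma$ and $\sigma^*$ produces all three patterns.

(ii) Since $f(V)=0$, every proper solution satisfies
\begin{equation}\label{eq:flip}
\ip f\sigma+\ip f{\sigma^*}=\sum_{i=1}^{2m}f_{z_i}(2z_i-1).
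\end{equation}
For null $\sigma$, the left side is non-negative. The right side is $\sum_{i\le m}\pm(f_{z_i}-f_{z_{m+i}})$, and all sign patterns occur. Thus $f_{z_i}=f_{z_{m+i}}$, and we call this number $-\delta_i$. It also follows that $\ip f\sigma=0$ for all null $\sigma$.

Consider the proper solutions with $t=1$. On these, every hidden variable is a fixed affine function of the variables of $\Psi$ and the variables $p_2,\dots,p_{k-1}$ of the chains. Also $\sum_{i\le2m}f_{z_i}z_i=\ip{c(z)}\delta-\sum_{i\le m}\delta_i$. Hence $\ip f\sigma-\ip{c(z)}\delta$ is an affine function $F$ of those variables, and $F$ vanishes on the null solutions. We show that $F=0$.

By the observation, the coefficients of $p_j,\dots,p_{k-1}$ in $F$ sum to zero for each $2\le j<k$, so each of them is zero. Therefore $F$ depends only on the variables of $\Psi$, and it vanishes on every satisfying assignment with $c(z)=0$. We may modify such an assignment in three ways.
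\begin{itemize}
\item We may flip a dummy, so the dummies have coefficient zero.
\item We may replace $(s_{j1},s_{j2},s_{j3})$ by any triple of the same parity. These four triples are affinely independent, so the three coefficients are zero.
\item We may flip both $a_i$ and $a_i'$. Doing so when $z_i=0$ shows that their coefficients sum to zero. Doing so when $z_i=1$ shows that they are equal.
\end{itemize}
Thus $F$ is constant, and so $F=0$. This proves the claim for $t=1$. The right side of \eqref{eq:flip} equals $2\ip{c(z)}\delta$, which gives the claim for $t=0$.
\end{proof}

\subsubsection{Step III}

We use a theorem of Paredes \cite{paredes}. For fixed $b\ge3$, $\varepsilon>0$ and $g$, there is a deterministic algorithm that, for sufficiently large $n$, constructs in time polynomial in $n$ a $b$-regular graph on $(1+o(1))n$ vertices with girth at least $g$ and with all non-trivial eigenvalues at most $2\sqrt{b-1}+\varepsilon$ in absolute value.

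Choose $\varepsilon$ so that $h:=(b-2\sqrt{b-1}-\varepsilon)/2>0$, and pass to the bipartite double cover. This does not decrease the girth, and the second largest eigenvalue of the cover is at most $b-2h$. By the standard spectral bound on cuts, every set $X$ of at most half the vertices is left by at least $h|X|$ edges. Since $h$ does not depend on $g$, we may now set
\[
C:=\lceil 2(2b+1)/h\rceil,\qquad r:=\text{an odd integer with }r\ge Cb+2,\qquad g:=2r+3 .
\]
We call the resulting $b$-regular bipartite graphs \emph{expanders}. For an edge $a$ of an expander, the vertices within distance $r$ of an end of $a$ induce a tree $T_a$. Greedily, we can select a constant fraction of the edges so that their trees are pairwise disjoint. Call the selected edges \emph{available}.

Give every variable in $V$ its own expander, called its \emph{block}, with a left and a right side. Assign the cyclic word $(p,p',q,q')$ to an equation $p+q=p'+q'$, and the cyclic word $(p,q,q',p,q,q')$ to an exclusion $p+q+q'\ne1$. Let $R:=R_0m$, where $R_0$ is a sufficiently large integer constant. For each constraint, do the following $R$ times.
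\begin{enumerate}
\item Repeat each letter of the word $r$ times in a row, obtaining $4r$ or $6r$ positions.
\item For each position, delete a new available edge from the block of its letter. The two ends of a deleted edge are called \emph{ports}.
\item Join the left ports at odd positions and the right ports at even positions into a cycle, in the order of the positions. Join the other ports into a second cycle in the same way. These cycles are called \emph{rings}.
\end{enumerate}

A visible variable occurs in two exclusions, so its block needs $4rR=O(m)$ available edges. For all visible blocks we use one expander, with $O(m)$ but at least $10b(b+1)r$ vertices. For all hidden blocks we use a second expander of polynomial size, at least twice as large as the first and with enough available edges.

The resulting graph $G=(N,E)$ is simple and bipartite. Its \emph{block edges} are the expander edges that were not deleted. A port has $b-1$ block edges and two ring edges, and all other vertices have degree $b$. A path of block edges between two distinct ports has length greater than $2r$. Consequently, every path of length at most $r$ between two ports runs along a ring, and $G$ has girth greater than $r$.

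For $\sigma\in\{0,1\}^V$, let $S_\sigma$ be the union of the blocks whose variable is $1$. A constraint is satisfied exactly when its word consists of ones only, or all maximal cyclic runs of ones in its word have even length. Since $r$ is odd, for every ring $Z$ we obtain
\begin{equation}\label{eq:ring}
\sigma\text{ satisfies the constraint of }Z\iff G[Z\cap S_\sigma]\text{ has a perfect matching.}
\end{equation}

\subsubsection{Coalitions of Small Deficiency}

The \emph{deficiency} of a coalition is $\df(S):=\sum_{u\in S}b_u-2\nu(S)$. If $\sigma$ is a solution, then $\df(S_\sigma)=0$: take all block edges in $S_\sigma$ together with the matchings from \eqref{eq:ring}. In particular, $\df(N)=0$. We now prove an approximate converse.

The \emph{rounding} of $S$ is the vector $\sigma$ that gives a variable the value $1$ exactly when $S$ contains more than half of its block. An edge is \emph{cut} if exactly one of its ends is in $S$. Given a maximum $b$-matching $M$ of $G[S]$, the deficiency of a vertex $u\in S$ is $b_u-\deg_M(u)$. These numbers sum to $\df(S)$. We call $u$ \emph{deficient} if its deficiency is positive.

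\begin{lem}\label{lem:round}
Let $\sigma$ be the rounding of $S$, and let $D:=S\triangle S_\sigma$.
\begin{enumerate}
\item[(i)] $|D|\le C\df(S)$.
\item[(ii)] If $\sigma$ is not a solution, then $(C+1)\df(S)\ge2R$.
\item[(iii)] If $|D|=1$, then $\df(S)\ge b$. If $|D|\ge2$, then $\df(S)\ge b+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At least $h|D|$ edges of the original expanders are cut. A cut edge that meets no port adds one to the deficiency of its end in $S$, so there are at most $\df(S)$ of these. Charge every other cut edge to the deleted edge whose port it meets. Each deleted edge is charged at most $2b$ times.

Suppose that $a$ is charged and $T_a$ has no deficient vertex. Removing the two ports splits $T_a$ into branches of at least $r$ vertices each. Each branch lies inside $S$ or outside $S$. If all branches were inside $S$, both ports would be in $S$, since their neighbours in the branches are not deficient. If all were outside, both ports would be outside, since a port in $S$ would have degree at most $2<b$ in $G[S]$. In both cases $a$ would not be charged. So there are branches of both kinds, and one of them lies in $D$.

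The trees are disjoint, so at most $\df(S)+|D|/r$ edges are charged. Hence
\[
h|D|\le\df(S)+2b\bigl(\df(S)+|D|/r\bigr).
\]
As $2b/r\le h/2$, the claim follows.

(ii) A violated constraint has $2R$ rings, and their closed neighbourhoods are disjoint. Suppose that the closed neighbourhood of one such ring $Z$ contains no vertex of $D$ and no deficient vertex. Then $M$ uses all $b-1$ block edges at each port in $Z\cap S=Z\cap S_\sigma$, because their other ends have degree $b$ in $G$. So $M$ uses exactly one ring edge at each such port, contrary to \eqref{eq:ring}. Thus $2R\le|D|+\df(S)$, and (i) applies.

(iii) If $|D|=1$, the two sides of $S$ differ in size by one, and so $\df(S)\ge b$. Now suppose that $|D|\ge2$ and $\df(S)\le b$. By (i), $|D|\le r-2$.

Let $X$ be a component of $G[S\setminus S_\sigma]$. It is a tree, and its ports, if any, form a subpath of one ring with fewer than $r$ vertices. Every maximal subpath of a ring outside $S_\sigma$ has at least $r$ vertices. Only ring edges can join $X$ to $S_\sigma$, so at most one edge joins $X$ to the rest of $S$. The total deficiency on $X$ is therefore at least
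\[
b|X|-2(|X|-1)-1=(b-2)|X|+1 .
\]

Next, let $X$ be a component of $S_\sigma\setminus S$ with respect to block edges. It is a tree, and $X$ together with its neighbours in the block contains at most one port. If $X$ contains a port, then $(b-2)|X|+1$ block edges leave $X$, and none of them leads to a port. Otherwise $(b-2)|X|+2$ block edges leave $X$. By the girth bound they lead to distinct vertices, of which at most one is a port. In both cases, at least $(b-2)|X|+1$ edges join $X$ to vertices of $S\cap S_\sigma$ that have degree $b$ in $G$. Each such edge adds one to the deficiency of its end in $S$.

Summing over the components of both kinds gives $\df(S)\ge(b-2)|D|+1$. If $|D|\ge3$, this is at least $3b-5\ge b+1$. If $|D|=2$, then $|S|$ is even, so $\df(S)$ is even and thus at least $2b-2\ge b+1$. Both cases contradict $\df(S)\le b$.
\end{proof}

\subsubsection{Correctness}

Let $N_i$ be the block of $z_i$, let $N_0$ be the union of the hidden blocks, and let $x^0\equiv b/2$. There are at least $8m$ hidden variables, so the size bounds of Theorem~\ref{thm:sim} hold. We also have $K\ge5b(b+1)r$.

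Fix a stable $w$. Write $y:=y^w$, $x:=x^0+y$ and $e(S):=e(S,x)$. Then $y(N)=0$, $|y_u|\le b/K$ for all $u$, and $y(S)\ge-2bm$ for all $S$. Thus $x$ is an imputation, and $e(S)=\frac12\df(S)+y(S)$. A proper solution selects exactly half of $N_0$. Hence, for every solution $\sigma$,
\begin{equation}\label{eq:solutions}
e(S_\sigma)=y(S_\sigma)=\begin{cases}
0,&\sigma=0,\\
\sum_{i:\,z_i=0}w_i,&t=\bar t=1,\\
\ip{c(z)}w,&\sigma\text{ proper.}
\end{cases}
\end{equation}
In each case this is a sum of reduced excesses, so it is non-negative. Deleting a vertex from a spanning $b$-regular subgraph leaves deficiency $b$. So for $u\in N_0\cup\dots\cup N_{2m}$,
\begin{equation}\label{eq:singletons}
e(\{u\})=\tfrac b2+y_u,\qquad e(N\setminus\{u\})\le\tfrac b2-y_u .
\end{equation}

\begin{lem}\label{lem:low}
If $e(S)\le b/2$, then the rounding $\sigma$ of $S$ is a solution. Moreover, either $S=S_\sigma$, or $S=S_\sigma\triangle\{u\}$ for some $u$ and $e(S)\ge e(S_\sigma)+b/2-|y_u|$.
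\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:round}. If $\sigma$ is not a solution, then $e(S)\ge R/(C+1)-2bm$, which exceeds $b/2$ for large $R_0$. So $\sigma$ is a solution, and
\[
e(S)\ge e(S_\sigma)+\tfrac12\df(S)-\frac bK|D|\ge\Bigl(\frac12-\frac{bC}K\Bigr)\df(S).
\]
If $|D|\ge2$, the right side is at least $(b+1)/2-1/5>b/2$. If $D=\{u\}$, then $\df(S)\ge b$ gives the stated bound.
\end{proof}

In particular, no excess is negative. Together with \eqref{eq:singletons}, this shows that $0\le\mu(d)\le b/2$ for every direction $d$.

\begin{lem}\label{lem:fixed}
Let $d$ be an unopposed direction and put $\mu:=\mu(d)$.
\begin{enumerate}
\item[(i)] If $\sigma$ is a solution and $e(S_\sigma)\le\mu$, then $d(S_\sigma)=0$.
\item[(ii)] If $u\in N_0\cup\dots\cup N_{2m}$ and $b/2-|y_u|\le\mu$, then $d_u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $f\in\R^V$ by $\ip f\sigma=d(S_\sigma)$ for all $\sigma\in\{0,1\}^V$. Null solutions give excess $0\le\mu$, so Lemma~\ref{lem:null}(ii) applies to $f$ and yields a vector $\delta$. For every solution $\sigma$, the slope along $\delta$ of the expression in \eqref{eq:solutions} is then $d(S_\sigma)$. Furthermore,
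\begin{equation}\label{eq:totals}
d(N_i)=-\delta_i\quad(1\le i\le2m),\qquad d(N_0)=2\sum_{i=1}^m\delta_i .
\end{equation}

Suppose that a reduced excess of value at most $\mu$ decreases along $\delta$. We find a coalition $S$ with $e(S)\le\mu$ and $d(S)<0$, which is impossible.
\begin{itemize}
\item For $\ip cw$, take $S_\sigma$ for a proper solution with $c(z)=c$.
\item For $w_i$, take $S_\sigma$ for the solution in which only $z_i$ is $0$.
\item For $b/2-w_i/K$, \eqref{eq:totals} gives $u\in N_i$ with $d_u<0$. Take $\{u\}$.
\item For the last reduced excess, \eqref{eq:totals} gives $u\in N_0$ with $d_u>0$. Take $N\setminus\{u\}$.
\end{itemize}
Since $w$ is stable, it follows that every reduced excess of value at most $\mu$ is constant along $\delta$.

In (i), $e(S_\sigma)$ is a sum of non-negative reduced excesses. Each is at most $\mu$ and so has slope zero. Thus $d(S_\sigma)=0$.

In (ii), let $u\in N_i$. The number $b/2-|y_u|$ is the value of a reduced excess of one of the last two kinds. Its slope is zero, so $d(N_i)=0$ by \eqref{eq:totals}. If $i\ge1$, all singletons in $N_i$ have excess at most $\mu$, so $d\ge0$ on $N_i$. If $i=0$, their complements have excess at most $\mu$, so $d\le0$ on $N_0$. In both cases $d$ vanishes on $N_i$.
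\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}(a)]
Suppose that $d$ is unopposed. Choose $S$ with $d(S)\ne0$ and $e(S)=\mu(d)\le b/2$. By Lemma~\ref{lem:low}, its rounding $\sigma$ is a solution with $e(S_\sigma)\le\mu(d)$, so $d(S_\sigma)=0$ by Lemma~\ref{lem:fixed}(i). Hence $S=S_\sigma\triangle\{u\}$ with $d_u\ne0$ and $b/2-|y_u|\le\mu(d)$. This contradicts Lemma~\ref{lem:fixed}(ii). By Lemma~\ref{lem:test}, $x$ is the nucleolus.
\end{proof}

\subsection{Cubic Graphs}\label{sec:cubic}

Let $b=3$. We change Step III in one respect. Attach to each port a new neighbour, its \emph{ring vertex}, and run the rings through the ring vertices in place of the ports. Block vertices have capacity $3$ and ring vertices have capacity $2$. The graph is now cubic and bipartite. Let $S_\sigma$ include the ring vertices attached to its blocks. Then \eqref{eq:ring} still holds, and $\df(S_\sigma)=0$ for every solution $\sigma$.

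Define $N_0,\dots,N_{2m}$ as before, but omit the ports. At least half of each block remains, and all visible blocks have the same number of ports. So the size bounds of Theorem~\ref{thm:sim} hold, and $K\ge60r$. Put
\[
\eta:=\frac1{2r+2}\le\frac1{16},\qquad
x^0_u:=\begin{cases}
1+\eta,&u\text{ is a ring vertex},\\
3/2-\eta,&u\text{ is a port},\\
3/2,&\text{otherwise.}
\end{cases}
\]
Fix a stable $w$ and define $y$, $x$ and $e(S)$ as before. Then $x$ is an imputation and $|y_u|\le3/K\le\eta$. The blocks of two partners have equally many ports, so \eqref{eq:solutions} remains valid, as does \eqref{eq:singletons}.

For a coalition $S$, let $k^+$ count the ring vertices in $S$ whose port is outside $S$. Let $k^-$ count the ports in $S$ whose ring vertex is outside $S$. Then
\begin{equation}\label{eq:cubic-excess}
e(S)=\tfrac12\df(S)+\eta(k^+-k^-)+y(S).
\end{equation}
Every block vertex has degree equal to its capacity, so
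\begin{equation}\label{eq:cubic-cut}
\df(S)\ge k^-+(\text{number of cut block edges}).
\end{equation}
Call $S$ \emph{even} if it meets each ring in equally many left and right vertices. By \eqref{eq:ring}, $S_\sigma$ is even for every solution $\sigma$.

\begin{lem}\label{lem:cubic-low}
Suppose that $e(S)\le3/2$. Let $\sigma$ be the rounding of $S$, and let $D$ be the set of block vertices in $S\triangle S_\sigma$. Then $\sigma$ is a solution, and either $S=S_\sigma$ or one of the following holds.
\begin{enumerate}
\item[(i)] $D=\{u\}$, $u$ is not a port, and $e(S)\ge e(S_\sigma)+3/2-|y_u|$.
\item[(ii)] $D=\{u\}$, $u$ is a port, and $e(S)\ge e(S_\sigma)+3/2-\eta$.
\item[(iii)] $D=\varnothing$ and $e(S)\ge e(S_\sigma)+1-2\eta$. If in addition $e(S)<1-\eta$, then $S$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a maximum $b$-matching of $G[S]$. If a deleted edge $a$ is cut and no other edge of $T_a$ is cut, then one component of $T_a-a$ lies in $D$. With \eqref{eq:cubic-cut}, this gives $h|D|\le2\df(S)+|D|/r$. So again $|D|\le C\df(S)$.

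Consider a ring $Z$ of a violated constraint. Suppose that none of its ports is in $D$, that none of its vertices or ports is deficient, and that none of its vertices is counted by $k^+$. Then $Z\cap S=Z\cap S_\sigma$, and $M$ joins each vertex of this set to its port and to exactly one neighbour on $Z$. This contradicts \eqref{eq:ring}. So if $\sigma$ is not a solution, then $2R\le(C+1)\df(S)+k^+$. For large $R_0$ this gives
\[
e(S)\ge(\tfrac12-\eta)\df(S)+\eta k^+-6m>\tfrac32 .
\]

Hence $\sigma$ is a solution, and $e(S)\ge(\frac12-\eta-3C/K)\df(S)$. The coefficient exceeds $3/8$, so $\df(S)\le3$ and $|D|\le r-2$. Each component $X$ of $G[D]$ is therefore a tree with at most one port, and at least $|X|+1$ cut block edges leave it. Also $\df(S)\equiv|D|\pmod2$. It follows that $|D|\le1$, and that $\df(S)=3$ if $|D|=1$.

Let $D=\{u\}$. By \eqref{eq:cubic-cut}, $k^-=0$ if $u$ is not a port, and $k^-\le1$ if it is. Now \eqref{eq:cubic-excess} gives (i) or (ii). It remains to treat $D=\varnothing$ and $S\ne S_\sigma$, where $y(S)=e(S_\sigma)$.

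\underline{Case I: $\df(S)=2$.}
Here $e(S)\ge e(S_\sigma)+1-\eta$, unless $k^-=2$ and $k^+=0$. In the latter case $e(S)=e(S_\sigma)+1-2\eta$, and the only deficient vertices are the two ports counted by $k^-$. Then $M$ joins each ring vertex in $S$ to its port and to exactly one neighbour on its ring. So $S$ is even.

\underline{Case II: $\df(S)=0$.}
Here $k^-=0$, so $S\supseteq S_\sigma$. On a ring $Z$, the ring edges of $M$ have degree $1$ on $S_\sigma$, degree $2$ on $S\setminus S_\sigma$, and degree $0$ elsewhere. Their symmetric difference with a perfect matching of $G[Z\cap S_\sigma]$ has only even degrees, so it is empty or the whole ring. Hence $Z\cap S$ equals $Z\cap S_\sigma$ or $Z$, and $S$ is even. Some ring lies in $S$ but not in $S_\sigma$. The word of a satisfied constraint never has exactly one zero, so $k^+\ge2r$. Finally, $2r\eta=1-2\eta$.
\end{proof}

Once more no excess is negative. Every player $u$ has $e(\{u\})\le3/2$ or $e(N\setminus\{u\})\le3/2$, so $0\le\mu(d)\le3/2$ for every direction $d$.

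\begin{lem}\label{lem:cubic-fixed}
Let $d$ be an unopposed direction and put $\mu:=\mu(d)$.
\begin{enumerate}
\item[(i)] If $\mu\ge1-2\eta$, then $d_v+d_{v'}=0$ for every ring edge $vv'$.
\item[(ii)] If $\mu\ge1-\eta$, then $d$ vanishes on all ring vertices.
\item[(iii)] If $\mu\ge3/2-\eta$, then $d$ vanishes on all ports.
\end{enumerate}
Moreover, both conclusions of Lemma~\ref{lem:fixed} hold.
\end{lem}

\begin{proof}
As in the proof of Lemma~\ref{lem:fixed}, Lemma~\ref{lem:null}(ii) gives $d(S_\sigma)=0$ for every null solution $\sigma$.

(i) Let $vv'$ be an edge of a ring $Z$. The coalition $N\setminus\{v,v'\}$ has deficiency $2$ and excess $1-2\eta$, so $d_v+d_{v'}\le0$. It therefore suffices to show that $d(Z)\ge0$.

By Lemma~\ref{lem:null}(i), $Z$ can be partitioned into sets of the form $Z\setminus S_\sigma$, each of size $2r$ and with $\sigma$ null. For an equation we use a pair $\sigma,\sigma^*$, and for an exclusion we use the three patterns. For each such $\sigma$, the coalition $S_\sigma\cup Z$ has deficiency $0$, as we see by replacing the matching on $Z$ with its complement in the ring. Its excess is $2r\eta=1-2\eta$. Hence $d(Z\setminus S_\sigma)=d(S_\sigma\cup Z)\ge0$, and summing gives $d(Z)\ge0$.

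(ii) For a ring vertex $v$, the coalition $N\setminus\{v\}$ has deficiency $2$ and excess $1-\eta$. So $d_v\le0$ for all ring vertices, and (i) forces equality.

(iii) Let $u$ be a port, $v$ its ring vertex, and $vv'$ a ring edge. The coalitions $\{u\}$ and $N\setminus\{u,v,v'\}$ both have deficiency $3$ and excess $3/2-\eta$. With (ii), they give $d_u\ge0$ and $d_u\le0$.

In the proof of Lemma~\ref{lem:fixed}, only \eqref{eq:totals} is affected by the new construction. It is used only when a reduced excess of one of the last two kinds is at most $\mu$. In that case $\mu\ge3/2-3/K\ge3/2-\eta$. Then $d$ vanishes on ports and ring vertices, and \eqref{eq:totals} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}(b)]
Suppose that $d$ is unopposed, and choose $S$ with $d(S)\ne0$ and $e(S)=\mu:=\mu(d)$. Apply Lemma~\ref{lem:cubic-low}. In every case $e(S_\sigma)\le\mu$, so $d(S_\sigma)=0$. Thus $S\ne S_\sigma$ and $\mu\ge1-2\eta$.

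Suppose that $\mu<1-\eta$. Then $S$ and $S_\sigma$ are both even and differ only in ring vertices. By Lemma~\ref{lem:cubic-fixed}(i), the ring vertices of an even coalition contribute zero to $d$. So $d(S)=d(S_\sigma)=0$, a contradiction.

Hence $\mu\ge1-\eta$, and $d$ vanishes on ring vertices. So $D=\{u\}$ with $d_u\ne0$. If $u$ is a port, then $\mu\ge3/2-\eta$, contradicting Lemma~\ref{lem:cubic-fixed}(iii). Otherwise $\mu\ge3/2-|y_u|$, contradicting Lemma~\ref{lem:fixed}(ii). By Lemma~\ref{lem:test}, $x$ is the nucleolus.
\end{proof}

\section{Positive Results}\label{sec:positive}

We record two facts which show that our degree bounds are optimal. Neither is new. The first is due to Deng and Papadimitriou \cite{dp}, and the second follows directly from \cite{ktz}.

\begin{prop}
Consider an unweighted $b$-matching game on a graph $G$.
\begin{enumerate}
\item[(i)] If $\deg(u)\le b_u$ for all $u$, then the nucleolus is given by $x_u=\deg(u)/2$.
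\item[(ii)] If $G$ is bipartite with maximum degree at most $2$, then the nucleolus can be computed in polynomial time for arbitrary capacities.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The excess $e(S,x)$ is half the number of edges leaving $S$, so $e(S,x)=e(N\setminus S,x)$. Every direction has $d(N\setminus S)=-d(S)$. Hence no direction is unopposed, and Lemma~\ref{lem:test} applies.

(ii) Bipartite $b$-matching games have a non-empty core. By \cite[Section~3]{ktz}, the nucleolus is then determined by the coalitions whose maximum $b$-matchings are all connected and spanning, and it can be computed in polynomial time from a polynomial-size list of them. A graph of maximum degree $2$ has only $O(|N|^2)$ connected vertex sets, and they are easy to list.
\end{proof}

\section{Conclusion}

For each $b\ge3$, the nucleolus of an unweighted bipartite $b$-matching game has a closed form up to maximum degree $b$. From degree $b+1$ onwards, it is as hard to compute as in any class of games with a polynomial-time value function, and it is also hard to approximate. With mixed capacities, the change from polynomial time to $\FPNP$-completeness occurs between degrees $2$ and $3$.

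Our construction relies on expanders and on vertices whose degree equals their capacity. It therefore does not settle the complexity on planar graphs, or on $(b+1)$-regular graphs with uniform capacity $b$. The constant in Theorem~\ref{thm:gap} is very small, and we do not know the best additive error that can be achieved in polynomial time.

\end{document}
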